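\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{\bf Gradient estimates for the porous medium equation\\ by an explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\bf Abstract.} We give a short, self-contained proof of the
local gradient estimate of Huang, Huang and Li for positive solutions of
$$u_t=\Delta u^m,\qquad m>1,$$
under a lower bound on the Ricci curvature. The Li--Yau quantity is
compared directly with an explicit function that blows up on the
parabolic boundary of a cylinder. No cut-off function is used, and the
resulting inequality is stronger: it is the global bound plus a single
remainder of order $R^{-2}$, which does not involve the curvature. The
same barrier gives their estimates of Hamilton and Li--Xu type.
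\end{quotation}

\section{Introduction}

Gradient estimates for diffusions on a complete Riemannian manifold
$(M^n,g)$ go back to Li and Yau \cite{LY}. With the constant later found
by Davies \cite{Dav}, their global inequality reads as follows.

\medskip
\noindent{\bf Theorem A (Li--Yau \cite{LY}, Davies \cite{Dav}).} {\it If
$\Ric\ge-K$ with $K\ge0$, then positive solutions of $u_t=\Delta u$
satisfy, for every $\alpha>1$,
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\le
\frac{n\alpha^2}{2t}+\frac{n\alpha^2K}{4(\alpha-1)}.$$}

Hamilton \cite{Ham} and Li and Xu \cite{LX} found versions in which
$\alpha$ varies with time. For the porous medium equation
\begin{equation}\label{pme}
u_t=\Delta u^m,\qquad m>1,
\end{equation}
the basic Euclidean inequality is that of Aronson and B\'enilan
\cite{AB}. Local estimates on manifolds were obtained by Lu, Ni,
V\'azquez and Villani \cite{LNVV} and sharpened by Huang, Huang and Li
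\cite{HHL}. Throughout we make the following assumption.

\begin{itemize}
\item[(H)] $(M^n,g)$ is complete, $\Ric\ge-K$ on $B_p(2R)$ with $K\ge0$,
and $u$ is a smooth positive solution of \eqref{pme} on
$B_p(2R)\times[0,T]$. The pressure $v=\frac m{m-1}u^{m-1}$ is bounded
above there by a constant $M$.
\end{itemize}
We write
$$a=\frac{n(m-1)}{n(m-1)+2},\qquad \kappa=(m-1)MK,\qquad
F=\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}.$$
All local estimates are asserted on $B_p(R)\times(0,T]$, and $C$ denotes
a constant depending only on $n$. The main theorem of \cite{HHL} is the
analogue of Theorem A.

\medskip
\noindent{\bf Theorem B (Huang--Huang--Li \cite[Theorem 1.1]{HHL}).}
{\it Under {\rm(H)}, for every constant $\alpha>1$,
\begin{equation}\label{B}
\begin{aligned}
F\le\bigg\{\frac{a\alpha^2mM^{1/2}}{(\alpha-1)^{1/2}}\frac CR
&+a^{1/2}\alpha\Big[\frac1t+\frac{\kappa}{2(\alpha-1)}\\
&+(m-1)M\frac C{R^2}\big(1+\sqrt K\coth(\sqrt KR)\big)\Big]^{1/2}\bigg\}^2.
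\end{aligned}
\end{equation}}

Their other three theorems correspond to the estimates of Hamilton and
of Li and Xu. The remainders are finite only for $K>0$.

\medskip
\noindent{\bf Theorem C (Huang--Huang--Li \cite[Theorems 1.2--1.4]{HHL}).}
{\it Assume {\rm(H)} with $K>0$, and put $\tau=\kappa t$ and
$\Theta=R^{-2}+R^{-1}\sqrt K\coth(\sqrt KR)$. Then $F\le\varphi+CME$ in
each of the following cases:
\begin{align*}
{\rm(i)}\quad&\alpha=e^{2\tau},\qquad \varphi=\frac{a\alpha^2}{t},\qquad
E=a(m-1)\alpha^2\Theta+\frac{a^2m^2\alpha^4}{(\alpha-1)R^2};\\
{\rm(ii)}\quad&\alpha=1+\frac{\sinh\tau\cosh\tau-\tau}{\sinh^2\tau},\qquad
\varphi=a\kappa(1+\coth\tau),\\
&E=a(m-1)\Theta+\frac{a^2m^2}{R^2\tanh\tau};\\
{\rm(iii)}\quad&\alpha=1+\frac{2\tau}3,\qquad
\varphi=\frac at\Big(1+\tau+\frac{\tau^2}3\Big),\\
&E=a(m-1)\alpha^2\Theta+\frac{a^2m^2\alpha^4}{R^2\tanh\tau}.
\end{align*}}

For refinements and extensions see \cite{HL,QZ,Tad,WZX}. The proofs in
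\cite{LNVV,HHL,WZX} follow Li and Yau in maximizing a product of the
quantity to be estimated, a weight in time and a cut-off function. The
proofs in \cite{HS,HW} use Moser iteration, and their constants also
depend on a lower bound for the solution.

Here we add a function to the expected global bound and show that $F$
cannot touch the sum. This proves the following.

\medskip
\noindent{\bf Theorem 1.1.} {\it Under {\rm(H)}, for every constant
$\alpha>1$,
\begin{equation}\label{main}
F\le\frac{a\alpha^2}{t}+\frac{a\alpha^2\kappa}{2(\alpha-1)}
+80n\,\frac{a^2m^2M\alpha^4}{(\alpha-1)R^2}.
\end{equation}}

\noindent{\bf Corollary 1.1.} {\it Theorem B holds with $C=\sqrt{80n}$,
even if the last term in the square brackets of \eqref{B} is deleted.}

\medskip
\noindent{\bf Remark 1.1.} The right side of \eqref{B} exceeds its limit
as $R\to\infty$ by a quantity of order $R^{-1}$. In \eqref{main} the
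excess is of order $R^{-2}$. The factor $1+\sqrt K\coth(\sqrt KR)$ is
quoted as printed in the arXiv version of \cite{HHL}, where scaling
suggests $1+\sqrt KR\coth(\sqrt KR)$. Corollary 1.1 covers both readings.

\medskip
The argument needs only small changes when $\alpha$ depends on time.

\medskip
\noindent{\bf Theorem 1.2.} {\it Assume {\rm(H)}. Let
$\alpha,\varphi\in C^1(0,T]$ satisfy $\alpha>1$, $\alpha'\ge0$,
$\varphi(t)\to\infty$ as $t\to0$, and
\begin{gather}
\varphi'+\frac{(\varphi+(\alpha-1)y)^2}{a\alpha^2}\ge
2\kappa y+\frac{\alpha'}{\alpha}(\varphi-y)\quad\text{for all }y\ge0,
\label{c1}\\
\frac{2\varphi}{a\alpha}\ge\kappa+\frac{\alpha'}{\alpha-1}.\label{c2}
\end{gather}
Then
\begin{equation}\label{gen}
F\le\varphi+80n\,\frac{a^2m^2M\alpha^4}{(\alpha-1)R^2}.
\end{equation}}

\noindent{\bf Corollary 1.2.} {\it All three cases of Theorem C hold, even
if the terms containing $\Theta$ are deleted.}

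\medskip
\noindent{\bf Remark 1.2.} If (H) holds for all $R$ with the same $K$ and
$M$, the remainders in \eqref{main} and \eqref{gen} disappear as
$R\to\infty$. This gives the global estimates from which \cite{HHL}
derives Harnack inequalities by integration along geodesics.

\medskip
\noindent{\bf Remark 1.3.} The ingredients have earlier sources. The
evolution equations in Lemma 2.1 go back to \cite{AB,LNVV}, and appear in
the form used here in Qian and Zhang \cite{QZ}. We include a direct
derivation. Barriers that blow up on the boundary are due to Keller
\cite{Kel} and Osserman \cite{Oss}, and have been applied to elliptic
gradient bounds, for example in \cite{BGV}. For the heat equation, a sum
$c_1t^{-1}+c_2\phi^{-2}+c_3$ with $\phi$ vanishing on the boundary occurs
in the stochastic proofs of Arnaudon and Thalmaier \cite{AT} and Cheng
\cite{Che}. This is the closest precedent we know for our barrier.
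Conditions of the type \eqref{c1} appear in \cite{LX,QZ,WZX,HW}, and the
system \eqref{ode} below comes from \cite{LX,HHL}.

The contribution of this note is the direct comparison, with the exact
global bound as one summand of the barrier. When the square in
\eqref{LF} is expanded at a touching point, its cross terms absorb the
drift and curvature errors of the localization. The cut-off function,
the time weights, the auxiliary ratio $|\nabla v|^2/(vF)$ and the
quadratic inequality for a square root used in \cite{HHL} are then
unnecessary. The only geometric facts we quote are Bochner's formula and
the Laplacian comparison theorem.

\section{Proof of Theorem 1.1}

The pressure satisfies $v_t=(m-1)v\Delta v+|\nabla v|^2$. Set
$$y=\frac{|\nabla v|^2}{v},\qquad z=\frac{v_t}{v},\qquad
w=y-z=-(m-1)\Delta v,$$
$$\cL=\partial_t-(m-1)v\Delta-2m\langle\nabla v,\nabla\,\cdot\,\rangle,$$
and, for $\alpha>1$,
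$$A=a\alpha^2,\qquad Y=(\alpha-1)y,\qquad
B=20n\,\frac{A^2m^2M}{\alpha-1}.$$

\noindent{\bf Lemma 2.1.} {\it For constant $\alpha>1$,
\begin{equation}\label{LF}
\cL F\le-\frac{(F+Y)^2}{A}+2\kappa y.
\end{equation}}

\noindent{\it Proof.} Differentiate $z=(m-1)\Delta v+|\nabla v|^2/v$ in
$t$, using $v_t=vz$:
$$z_t=(m-1)\Delta(vz)+\frac2v\langle\nabla v,\nabla(vz)\rangle-yz
=(m-1)v\Delta z+2m\langle\nabla v,\nabla z\rangle+z^2.$$
Thus $\cL z=z^2\ge0$. Next apply $\Delta$ to the pressure equation.
Bochner's formula gives
$$\cL(\Delta v)=(m-1)(\Delta v)^2+2|\nabla^2v|^2+2\Ric(\nabla v,\nabla v)
\ge\Big(m-1+\frac2n\Big)(\Delta v)^2-2KMy,$$
that is, $\cL w\le-w^2/a+2\kappa y$. Since $F=w-(\alpha-1)z$ and
$\alpha w=F+Y$, the lemma follows. \qed

\medskip
Fix $q\in B_p(R)$ and let $r=d(q,\cdot)$. On the ball $B_q(R)$, whose
closure is a compact subset of $B_p(2R)$, define
$$h=\Big(\frac{2R}{R^2-r^2}\Big)^2,\qquad\text{so that }\
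h\ge h(q)=\frac4{R^2}.$$
The next lemma deals with the cut locus by Calabi's device \cite{Cal}.

\medskip
\noindent{\bf Lemma 2.2.} {\it Near each $x\in B_q(R)$ there is a smooth
function $\tilde h\ge h$ with $\tilde h(x)=h(x)$ such that, at $x$ and
for all $t$ and all $\alpha>1$,
\begin{equation}\label{Lh}
A\,\cL\tilde h>-h\Big(Bh+2Y+\frac{A\kappa}{\alpha}\Big).
\end{equation}}

\noindent{\it Proof.} If $x=q$, let $\tilde r=r$. Otherwise let $o$ be the
midpoint of a minimizing geodesic from $q$ to $x$, and let
$\tilde r=r(o)+d(o,\cdot)$. Then $\tilde r\ge r$ with equality at $x$,
and $x$ is not in the cut locus of $o$. The Laplacian comparison theorem
\cite[Chapter I]{SY} gives
$\Delta\tilde r\le(n-1)/d(o,x)+\sqrt{(n-1)K}$ at $x$. In both cases
$\tilde r^2$ is smooth near $x$, and
$\frac12\Delta\tilde r^2\le2n+R\sqrt{nK}$ at $x$.

Put $\rho=(R^2-\tilde r^2)/(2R)$ and $\tilde h=\rho^{-2}$. At $x$ we have
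$|\nabla\rho|\le1$ and $-\Delta\rho\le n\sqrt h+\sqrt{nK}$. Hence
$|\nabla\tilde h|\le2h^{3/2}$ and
$$\frac{\Delta\tilde h}{h}=6h|\nabla\rho|^2-2\sqrt h\,\Delta\rho
\le(2n+6)h+2\sqrt{nKh}\le(3n+6)\alpha h+\frac K\alpha.$$
As $v\le M$ and $|\nabla v|\le\sqrt{My}$, this yields
$$-\frac{A\,\cL\tilde h}{h}\le(3n+6)A(m-1)M\alpha h+4mA\sqrt{Myh}
+\frac{A\kappa}{\alpha}.$$
Write $B_0=A^2m^2M/(\alpha-1)$. From $(m-1)/a=m-1+2/n\le2m^2$ we get
$A(m-1)M\alpha<2B_0$. Also $4mA\sqrt{Myh}=4\sqrt{YB_0h}\le2Y+2B_0h$.
Since $(6n+14)B_0\le B$, we obtain \eqref{Lh}. \qed

\medskip
\noindent{\bf Proof of Theorem 1.1.} Let $D=A\kappa/(2(\alpha-1))$, so
that $2A\kappa y=4DY$ and $A\kappa/\alpha\le2D$. We claim that
$$F<b:=D+\frac At+Bh\qquad\text{on }B_q(R)\times(0,T].$$
On this cylinder $F$ is bounded, while $b\to\infty$ as $t\to0$ or
$r\to R$. So if the claim fails, there is a first time $s>0$ at which
$F=b$ at some $x\in B_q(R)$. Replace $h$ by the function $\tilde h$ of
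Lemma 2.2, and call the resulting barrier $\tilde b$. Then $F-\tilde b$
vanishes at $(x,s)$ and is nonpositive nearby for $t\le s$. Therefore
\begin{equation}\label{touch}
\cL F\ge\cL\tilde b\qquad\text{at }(x,s).
\end{equation}
At this point $F+Y=(D+Y)+A/s+Bh$ is a sum of nonnegative terms, and
$(D+Y)^2\ge4DY$. Lemmas 2.1 and 2.2 now give
$$A\,\cL F\le4DY-(F+Y)^2\le-\frac{A^2}{s^2}-Bh\,(Bh+2Y+2D)
<A\,\cL\tilde b,$$
contradicting \eqref{touch}. This proves the claim. At the center $q$,
which was an arbitrary point of $B_p(R)$, the claim gives \eqref{main}.
\qed

\medskip
\noindent{\bf Proof of Corollary 1.1.} Take $C=\sqrt{80n}$ and delete the
last term in the square brackets of \eqref{B}, which is nonnegative. The
right side becomes $(P+Q)^2$, where $P,Q\ge0$ and $P^2+Q^2$ is the right
side of \eqref{main}. \qed

\section{Proof of Theorem 1.2}

Now $A$ and $B$ depend on $t$, and
$B'/B=4\alpha'/\alpha-\alpha'/(\alpha-1)$. The right side of \eqref{LF}
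acquires the extra term $-\alpha'z=\frac{\alpha'}{\alpha}(F-y)$.

We show that $F<b:=\varphi+Bh$ on $B_q(R)\times(0,T]$, which at $q$ gives
\eqref{gen}. The function $F$ is bounded because $1<\alpha\le\alpha(T)$.
Since $\varphi\ge0$ by \eqref{c2} and $B\ge a^2m^2M$, we again have
$b\to\infty$ as $t\to0$ or $r\to R$. So if $F<b$ fails, we obtain as
before a point at which $F=\varphi+Bh$ and \eqref{touch} holds. At that
point, \eqref{c1} and Lemma 2.2 give respectively
\begin{align*}
\cL F&\le-\frac{(\varphi+Y+Bh)^2}{A}+2\kappa y
+\frac{\alpha'}{\alpha}(\varphi+Bh-y)\\
&\le\varphi'-Bh\Big(\frac{Bh+2Y+2\varphi}{A}-\frac{\alpha'}{\alpha}\Big),\\
\cL\tilde b&>\varphi'-Bh\Big(\frac{Bh+2Y}{A}+\frac\kappa\alpha
-\frac{B'}{B}\Big).
\end{align*}
Subtracting and using \eqref{c2}, we find
$$\cL\tilde b-\cL F>\frac{Bh}{\alpha}\Big(\frac{2\varphi}{a\alpha}-\kappa
-\frac{\alpha'}{\alpha-1}+2\alpha'\Big)\ge0,$$
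which contradicts \eqref{touch}. \qed

\medskip
\noindent{\bf Proof of Corollary 1.2.} In all three cases
$\varphi\to\infty$ as $t\to0$.

In case (i), $\alpha'=2\kappa\alpha$ and $\varphi'=(4\kappa-1/t)\varphi$.
The left side of \eqref{c1} is at least $4\kappa\varphi$, and the right
side equals $2\kappa\varphi$. From $\alpha-1\ge2\kappa t$ we get
$\varphi/(a\alpha)=\alpha/t\ge\alpha'/(\alpha-1)\ge\kappa$, which implies
\eqref{c2}. So \eqref{gen} holds, and it is the asserted estimate.

Let $\mu=\kappa\coth\tau$ in case (ii) and $\mu=1/t$ in case (iii).
Differentiation shows that in both cases
\begin{equation}\label{ode}
\alpha'=2\kappa-2\mu(\alpha-1),\qquad
\varphi'=a(\kappa+\mu)^2-2\mu\varphi.
\end{equation}
Consequently the left side of \eqref{c1} minus the right side equals
$$\frac1a\Big(\frac{\varphi+(\alpha-1)y}{\alpha}-a(\kappa+\mu)\Big)^2\ge0.$$
Next we check that
\begin{equation}\label{two}
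\tfrac23\kappa\le\mu(\alpha-1)\le\kappa.
\end{equation}
In case (iii) the first inequality is an equality. In case (ii) we have
$\alpha-1=2(\sinh\tau)^{-2}\int_0^\tau\sinh^2\sigma\,d\sigma$, and
\eqref{two} follows by integrating
$$\frac{\sinh^2\sigma\cosh\sigma}{\cosh\tau}\le\sinh^2\sigma
\le\tanh\tau\,\sinh\sigma\cosh\sigma\qquad(0\le\sigma\le\tau).$$
By \eqref{ode} and \eqref{two}, $\alpha>1$ and
$0\le\alpha'\le\mu(\alpha-1)$. For \eqref{c2} it therefore suffices that
$2\varphi\ge a\alpha(\kappa+\mu)$. In case (ii) this holds because
$\alpha\le1+\tanh\tau\le2$. In case (iii) it is the inequality
$2+2\tau+\frac23\tau^2\ge(1+\frac23\tau)(1+\tau)$.

Thus Theorem 1.2 applies. Finally, $\alpha-1\ge\frac23\tanh\tau$ in both
cases, and $\alpha^4\le16$ in case (ii). So the remainder in \eqref{gen}
is at most $CM$ times the last term of $E$. \qed

\end{document}
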